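\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\conc}{\mathcal{Q}}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the asymptotically optimal concentration bound
for sums of independent integer random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\conc(X)$ for the largest point probability of a random variable $X$.

Suppose that $X_1,\dots,X_n$ are independent and integer valued, with
$\conc(X_i)\le\alpha_i$. Let $Y_1,\dots,Y_n$ be independent, where $Y_i$ puts
mass $\alpha_i$ on each of $0,1,2,\dots$ in turn until its mass is used up, and
let $V=\Var\sum Y_i$. Kurauskas (2026) proved that
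$\conc(\sum X_i)\le(1+o(1))\conc(\sum a_iY_i)$ as $V\to\infty$, for suitable
signs $a_i$.

We give a short proof, which shows in addition that the signs can be arbitrary
and that the relative error is $O(V^{-1/92})$. It is based on a maximum
principle, Gabriel's rearrangement inequality and a one-dimensional
Berry--Esseen bound.
\end{abstract}

\section{Introduction}

For a random variable $X$ and a positive integer $k$, put
\[
  \conc_k(X)=\sup_{|A|=k}\pr(X\in A),\qquad \conc(X)=\conc_1(X).
\]
Let $S_n=X_1+\dots+X_n$ be a sum of independent integer random variables. How
large can $\conc(S_n)$ be if all we know is that $\conc(X_i)\le\alpha_i$ for
each $i$?

Inequalities of Kolmogorov--Rogozin type answer this question up to a constant
factor; see \cite{rogozin} and, for a recent version, \cite{mmr}. Exact answers
are known for special constraints. Lev~\cite{lev} treated uniform summands,
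Madiman, Wang and Woo~\cite{mww} treated a class that also contains all
two-point laws, and Ju\v{s}kevi\v{c}ius and Kurauskas~\cite{jk} settled the
case of an even number of equal $\alpha_i$.

The candidates for the extremal laws in general are the following. For
$\alpha\in(0,1]$, let $\nu_\alpha$ give mass $\alpha$ to each of
$0,\dots,\lfloor 1/\alpha\rfloor-1$, and the remaining mass to
$\lfloor1/\alpha\rfloor$. We prove the next result.

\begin{theorem}\label{thm.main}
There is an absolute constant $C$ with the following property.

Let $X_1,\dots,X_n$ be independent integer random variables with
$\conc(X_i)\le\alpha_i\in(0,1]$, and let $S_n$ be their sum. Let
$Y_i\sim\nu_{\alpha_i}$ be independent, and suppose that
$V=\Var\sum_{i=1}^nY_i>0$. Then for all $a_1,\dots,a_n\in\{-1,1\}$,
\begin{equation}\label{eq.main}
  \conc(S_n)\le\bigl(1+CV^{-1/92}\bigr)\,\conc\Bigl(\sum_{i=1}^na_iY_i\Bigr).
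\end{equation}
In particular, $\conc(S_n)\le(1+\delta)\conc(\sum a_iY_i)$ whenever $\delta>0$
and $V\ge V_0(\delta):=(C/\delta)^{92}$.
\end{theorem}

The last assertion, for some choice of signs and with an inexplicit
$V_0(\delta)$, is the main theorem of Kurauskas~\cite[Theorem~1.1]{kurauskas}.
Since the $X_i$ may themselves be signed copies of the $Y_i$,
inequality~\eqref{eq.main} also confirms his suggestion that the signs do not
matter to first order. His extension to Hilbert spaces, by means of Ushakov's
reduction~\cite{ushakov}, applies unchanged. Ju\v{s}kevi\v{c}ius conjectured
that for the best signs no error term is needed
\cite[Conjecture~1.3]{kurauskas}. We do not prove this, and we have not tried
to obtain the best exponent.

The proof in \cite{kurauskas}, the only earlier one we know of, rounds the
$\alpha_i$ and pairs them off in order to cancel the asymmetry of
$\nu_{\alpha_i}$. It then finds the arithmetic structure of the summands, using
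an inverse Littlewood--Offord theorem~\cite{nguyenvu} and a multivariate normal
approximation in total variation~\cite{blx}, and concludes with a theorem of
Odlyzko and Richmond~\cite{or}. We need none of these steps. We do keep three
ideas from \cite{kurauskas}: estimating $\conc_k$ for a part of the sum,
replacing very small $\alpha_i$ by reciprocals of odd integers, and using
log-concavity to neglect summands of small total variance.

The paper has two parts. Part~I (Section~\ref{sec.one}) deduces
Theorem~\ref{thm.main} from Lemma~\ref{lem.gauss}, which compares $\conc_k$ of
a sum with the Gaussian measure of an interval of length $k$. Part~II
(Section~\ref{sec.two}) proves that lemma.

The idea of Part~II is to replace the set $A$ in the definition of $\conc_k$ by
a function $0\le g\le1$, and to subtract a small penalty proportional to
$\sum_xg(x)^2$. Averaging $g$ over one summand $X$ lowers the penalty by an
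amount that depends only on the law of $X-X'$, where $X'$ is an independent
copy of $X$. This law is symmetric, so classical rearrangement applies to it,
and the saving matches the change in the Gaussian bound. The argument is
modelled on the symmetrization method for elliptic and parabolic equations of
Talenti~\cite{talenti}, Bandle~\cite{bandle} and Alvino, Lions and
Trombetti~\cite{alt}; see Pruss~\cite{pruss} for discrete versions.

\section{Part I: The main argument}\label{sec.one}

\subsection{Definitions}

All constants implied by $O(\cdot)$ are absolute. We write $Z$ for a standard
normal variable independent of everything else, $[x]$ for the integer nearest
to $x$, and $v(\alpha)$ for the variance of $\nu_\alpha$. Note that
$v(\alpha)\le\alpha^{-2}$, and that adding an independent summand cannot
increase $\conc$.

A \emph{sequence} is a finitely supported function $f:\Z\to[0,\infty)$. Norms,
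inner products and convolutions refer to counting measure, and
$\check f(x)=f(-x)$. As in \cite{HLP}, $f^+$ is the rearrangement of $f$ with
\[
  f^+(0)\ge f^+(1)\ge f^+(-1)\ge f^+(2)\ge f^+(-2)\ge\cdots,
\]
and ${}^+\!f(x)=f^+(-x)$. A sequence is \emph{symmetric decreasing} if it is
even and non-increasing on $\{0,1,\dots\}$. Convolution preserves this property
\cite[Theorem~375]{HLP}.

Following \cite{kurauskas}, we call an integer random variable, or its mass
function $\mu$, \emph{extremal for $\alpha$} if $\mu$ is a rearrangement of
$\nu_\alpha$. Then $\mu^+$ is a translate of $\nu_\alpha$ or of its reflection.
For an integer $k$, being extremal for $1/k$ means being uniform on $k$ points.

An integer random variable is \emph{log-concave} if its support is an interval
and its mass function satisfies $p(x)^2\ge p(x-1)p(x+1)$. Sums of independent
log-concave variables are log-concave~\cite{kg}, and a symmetric one has its
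largest atom at $0$. The laws $\nu_\alpha$ are log-concave. So is $[\sigma Z]$:
for $\sigma>0$ its mass function is the restriction to $\Z$ of a convolution of
two log-concave functions on $\mathbb R$.

\subsection{Useful lemmas}

We quote two classical results. The first is Gabriel's inequality.

\begin{theorem}[{\cite{gabriel}, \cite[Theorem~374]{HLP}}]\label{thm.gabriel}
Let $f,g,h_1,\dots,h_n$ be sequences such that every $h_i^+$ is even. Then for
all $x\in\Z$,
\[
  (f*g*h_1*\dots*h_n)(x)\le(f^+*{}^+\!g*h_1^+*\dots*h_n^+)(0).
\]
\end{theorem}

Either of $f$ and $g$ can be omitted, by taking it to be $\one_{\{0\}}$. The
second result is the $L^1$ Berry--Esseen bound, specialized to bounded
summands.

\begin{theorem}[{see \cite[Theorem~1.1]{goldstein}}]\label{thm.clt}
Let $\xi_1,\dots,\xi_n$ be independent, with $\E\xi_i=0$, $|\xi_i|\le K$ and
$\sum\E\xi_i^2=\sigma^2$. Then
$|\E\Lambda(\sum\xi_i)-\E\Lambda(\sigma Z)|\le K$ for every $1$-Lipschitz
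function $\Lambda:\mathbb R\to\mathbb R$.
\end{theorem}

The next three lemmas are not new, but we include their proofs. The arguments
for the first two can be found in \cite{jk}. For the third,
compare~\cite{bmm}.

\begin{lemma}\label{lem.extremal}
Let $X$ and $R$ be independent integer random variables with
$\conc(X)\le\alpha$. Then $\conc(X+R)\le\sup\conc(X'+R)$, where $X'$ ranges
over the variables that are extremal for $\alpha$ and independent of $R$.
\end{lemma}

\begin{proof}
For large $j$, moving the mass of $\{|X|>j\}$ to the point $j+1$ preserves the
hypothesis and changes the law arbitrarily little in total variation. So we may
assume that $X$ has finite support. The laws on this set with all masses at
most $\alpha$ form a polytope. As $\conc(X+R)$ is convex in the law of $X$, it
is largest at a vertex. A vertex has at most one mass in $(0,\alpha)$, so it is
extremal.
\end{proof}

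\begin{lemma}\label{lem.norm}
Any sequences $f_1,\dots,f_n$ satisfy
\[
  \|f_1*\dots*f_n\|_2\le\|f_1^+*\dots*f_n^+\|_2 .
\]
\end{lemma}

\begin{proof}
Put $w_i=f_i*\check f_i$ and $u_i=f_i^+*{}^+\!f_i$. Both are even and largest
at $0$, so in particular $w_i^+$ is even. The level sets of $f_i^+$ are
intervals with midpoint $0$ or $\frac12$. Hence $u_i$ is a non-negative
combination of trapezoids centred at $0$ or $\pm\frac12$, each non-increasing
on $\{0,1,\dots\}$. Thus $u_i$ is symmetric decreasing.

If $h$ is symmetric decreasing, then for a suitable rearrangement $\tilde h$ of
$h$, Theorem~\ref{thm.gabriel} gives
\begin{equation}\label{eq.swap}
  (w_i^+*h)(0)=(f_i*\check f_i*\tilde h)(0)\le(u_i*h)(0).
\end{equation}
By Theorem~\ref{thm.gabriel}, followed by \eqref{eq.swap} for one factor at a
time,
\[
  (w_1*\dots*w_n)(0)\le(w_1^+*\dots*w_n^+)(0)\le(u_1*\dots*u_n)(0).
\]
The outer terms are the squares of the two norms.
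\end{proof}

\begin{lemma}\label{lem.logconcave}
Let $M$ be a symmetric log-concave integer random variable, and let
$q=\pr(M=0)$. Then $q^2\Var M\le\frac12$, and
\[
  \pr(|M|>j)\le e^{-(2j+1)q}\qquad(j=0,1,\dots).
\]
\end{lemma}

\begin{proof}
Let $p$ be the mass function and $\tau_j=\pr(M\ge j)$. On the support,
$\tau_j/p(j)=\sum_{i\ge0}p(j+i)/p(j)$ is non-increasing in $j$, and hence so is
$\tau_{j+1}/\tau_j=1-p(j)/\tau_j$. By symmetry
$\tau_1/\tau_0=\rho:=(1-q)/(1+q)\le e^{-2q}$. Therefore
\[
  \pr(|M|>j)=2\tau_{j+1}\le(1-q)\rho^j\le e^{-(2j+1)q}
\]
and
\[
  \Var M=\sum_{j\ge0}(2j+1)\pr(|M|>j)\le(1-q)\frac{1+\rho}{(1-\rho)^2}
  =\frac{1-q^2}{2q^2}.\qedhere
\]
\end{proof}

\subsection{Domination by a Gaussian concentration function}

Here is the lemma that will be proved in Part~II. The extra summand $T$ serves
only to rule out concentration on very small sets.

\begin{lemma}\label{lem.gauss}
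There is an absolute constant $C_1$ with the following property. Let $K$ be a
positive integer, $b\ge2K$ and $\eta=\sqrt{K/b^3}$. Let $T,X_1,\dots,X_n$
$(n\ge0)$ be independent, finitely supported integer random variables, where
$X_i$ is extremal for $\alpha_i\ge1/K$. Put $\sigma^2=\sum_iv(\alpha_i)$. Then
for every positive integer $k$,
\[
  \conc_k(T+X_1+\dots+X_n)\le\pr\bigl(|\sigma Z|\le k/2\bigr)
  +\eta k+b\,\conc(T)+\frac{C_1\sigma^2\eta}{b}.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm.main}}

Write $v_i=v(\alpha_i)$, $\bar Y_i=a_i(Y_i-\E Y_i)$ and
$\bar Y=\sum_i\bar Y_i$, so that $\conc(\bar Y)=\conc(\sum a_iY_i)$. Since
$\bar Y$ takes values in a translate of $\Z$, Chebyshev's inequality gives
\begin{equation}\label{eq.cheb}
  \conc(\bar Y)\ge\frac{\pr(|\bar Y|\le2\sqrt V)}{4\sqrt V+1}
  \ge\frac{3}{16\sqrt V+4}.
\end{equation}
By increasing $C$ we may therefore assume that $V$ exceeds any given absolute
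constant. Let $r$ be the largest odd integer with $r^{92}\le V$, so that
$V=O(r^{92})$, and set
\[
  K=r^3,\qquad b=r^{39},\qquad L=r^{43},\qquad \ell=r^{45},\qquad
  \eta=\sqrt{K/b^3}=r^{-57}.
\]
In view of \eqref{eq.cheb}, it is enough to show that
$\conc(S_n)\le\conc(\bar Y)+O(r^{-47})$.

Call an index $i$ \emph{narrow} if $\alpha_i\ge1/K$, and \emph{wide} otherwise.
For wide $i$, let $k_i\ge K$ be the largest odd integer not exceeding
$1/\alpha_i$. By Lemma~\ref{lem.extremal}, we may assume that $X_i$ is extremal
for $\alpha_i$ when $i$ is narrow, and uniform on $k_i$ points when $i$ is
wide. Let $W=\sum_{i\text{ wide}}U_i$, where the $U_i$ are independent and
$U_i$ is uniform on the $k_i$ integers nearest to $0$.

If $\sum_{i\text{ narrow}}v_i\le8L^2$, put $J=\emptyset$. Otherwise choose four
disjoint \emph{blocks} of narrow indices, each with $L^2\le\sum v_i\le2L^2$,
and let $J$ consist of the remaining narrow indices. The blocks can be chosen
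greedily, because $v_i\le K^2\le L^2$ for narrow $i$. In both cases the narrow
indices outside $J$ contribute at most $8L^2$ to $V$. Define
\[
  \sigma^2=\sum_{i\in J}v_i,\qquad M=[\sigma Z]+W,\qquad q=\pr(M=0).
\]
The variable $M$ is symmetric and log-concave, so $q=\conc(M)$. The theorem
follows from the two estimates
\begin{align}
  \conc(S_n)&\le q+O(r^{-47}),\label{eq.upper}\\
  q&\le\conc(\bar Y)+O(r^{-47}).\label{eq.lower}
\end{align}

\begin{proof}[Proof of \eqref{eq.upper}]
If no blocks were chosen, then $M=W$, and Theorem~\ref{thm.gabriel} gives
$\conc(S_n)\le\conc(\sum_{i\text{ wide}}X_i)\le q$.

Suppose that the blocks were chosen. For a block $B$, let $p_B$ be the mass
function of $\sum_{i\in B}X_i$. With $Y_i'$ independent copies of the $Y_i$,
Lemmas~\ref{lem.norm} and~\ref{lem.logconcave} give
\[
  \|p_B\|_2^2\le\pr\Bigl(\sum_{i\in B}(Y_i-Y_i')=0\Bigr)\le\frac1L .
\]
Let $T$ be the sum of the $X_i$ over two of the blocks, and $T'$ the sum over
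the other two. By the Cauchy--Schwarz inequality, $\conc(T)\le1/L$ and
$\conc(T')\le1/L$.

Let $f$ be the mass function of $T+\sum_{i\in J}X_i$. Let $h$ be that of $W+U$,
where $U$ is an independent variable, uniform on the $L$ integers nearest to
$0$. Use Lemma~\ref{lem.extremal} to replace $T'$ by a variable uniform on $L$
points. As $L$ and all $k_i$ are odd, Theorem~\ref{thm.gabriel} then yields
\[
  \conc(S_n)\le\langle f^+,h\rangle=\int_0^{h(0)}\sum_{x\in A_s}f^+(x)\,ds,
  \qquad A_s=\{x:h(x)>s\}.
\]
For $0<s<h(0)$ the set $A_s$ is a non-empty interval symmetric about $0$, so
Lemma~\ref{lem.gauss} with $k=|A_s|$ shows that
\[
  \sum_{x\in A_s}f^+(x)\le\pr([\sigma Z]\in A_s)+\eta|A_s|+\frac bL
  +\frac{C_1V\eta}{b}.
\]
Integrate this, using $\int_0^{h(0)}|A_s|\,ds=1$ and $h(0)\le1/L$:
\[
  \conc(S_n)\le\pr(M+U=0)+\eta+\frac{b}{L^2}+\frac{C_1V\eta}{bL}
  \le q+O(r^{-47}).\qedhere
\]
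\end{proof}

\begin{proof}[Proof of \eqref{eq.lower}]
For wide $i$, couple $Y_i$ and $U_i$ by taking independent $\zeta_i$ uniform on
$[0,1)$ and setting
\[
  Y_i=\lfloor\zeta_i/\alpha_i\rfloor,\qquad
  U_i=a_i\bigl(\lfloor k_i\zeta_i\rfloor-(k_i-1)/2\bigr).
\]
Since $Y_i-\lfloor k_i\zeta_i\rfloor\in\{0,1,2\}$, the centred variable
$\bar Y_i-U_i$ has variance at most $1$. In particular
$\sqrt{v_i}\ge\sqrt{(k_i^2-1)/12}-1\ge K/4$, so there are at most $16V/K^2$
wide indices. Consequently
\[
  \bar Y=\sum_{i\in J}\bar Y_i+W+\Delta,\qquad
  \E\Delta^2\le8L^2+16V/K^2=O(L^2).
\]
By the triangle inequality in $L^2(\pr)$,
\[
  \sqrt{\Var M}\ge\sqrt{\sigma^2+\Var W}-\tfrac12\ge\sqrt V-O(L)
  \ge\tfrac12r^{46},
\]
and Lemma~\ref{lem.logconcave} gives $q=O(r^{-46})$.

Let $\Lambda(x)=\max(\ell-|x|,0)$. This function is $1$-Lipschitz, and its sum
over any translate of $\Z$ is $\ell^2$. Applying Theorem~\ref{thm.clt} to
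$(\bar Y_i)_{i\in J}$ conditionally on $W$, we obtain
\[
  \ell^2\conc(\bar Y)\ge\E\Lambda(\bar Y)
  \ge\E\Lambda(M)-\E|\Delta|-K-\tfrac12\ge\E\Lambda(M)-O(L).
\]
On the other hand, Lemma~\ref{lem.logconcave} and the inequality
$1-e^{-x}\ge x(1-x/2)$ for $x\ge0$ give
\[
  \E\Lambda(M)=\sum_{j=0}^{\ell-1}\pr(|M|\le j)
  \ge\sum_{j=0}^{\ell-1}(2j+1)q(1-\ell q)=\ell^2(q-\ell q^2).
\]
Hence $q\le\conc(\bar Y)+\ell q^2+O(L/\ell^2)=\conc(\bar Y)+O(r^{-47})$.
\end{proof}

\section{Part II: Proving Lemma~\ref{lem.gauss}}\label{sec.two}

\subsection{An energy inequality}

For a sequence $g$ and a finitely supported mass function $\mu$, let $X,X'$ be
independent with law $\mu$ and define
\begin{equation}\label{eq.energy}
  \mathcal E_\mu(g):=\|g\|_2^2-\|g*\mu\|_2^2
  =\frac12\,\E\sum_x\bigl(g(x-X)-g(x-X')\bigr)^2\ge0 .
\end{equation}
The next lemma says that a function which rises from $0$ to $1$ and falls back,
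using few intermediate points, has large energy. It is a discrete estimate of
P\'olya--Szeg\H{o} type, and its constant $4$ is what makes
Theorem~\ref{thm.main} sharp.

\begin{lemma}\label{lem.energy}
Let $K$ be a positive integer and let $\mu$ be extremal for $\alpha\ge1/K$.
Suppose that a sequence $g\le1$ equals $1$ at $K$ or more points, and lies
strictly between $0$ and $1$ at exactly $N$ points. Then
\[
  \mathcal E_\mu(g)\ge\frac{4v(\alpha)}{N+2K}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.norm}, $\mathcal E_\mu(g)\ge\mathcal E_{\mu^+}(g^+)$.
Translating or reflecting $\mu$ does not change \eqref{eq.energy}, so we may
assume that $g=g^+$ and $\mu=\nu_\alpha$. Then $|X-X'|\le K$ and
$\E(X-X')^2=2v(\alpha)$.

Fix an integer $0\le d\le K$. For $0\le s<1$ the set $\{g>s\}$ is an interval
of at least $K$ integers, so it differs from its translate by $d$ in exactly
$2d$ points. Integration over $s$ gives $\sum_x|g(x+d)-g(x)|=2d$. If the
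interval $\{g=1\}$ has $c$ points, then $\max(g(x),g(x+d))>0$ for $c+N+d$
values of $x$, and $g(x)=g(x+d)=1$ for $c-d$ of them. So the sum has at most
$N+2d$ non-zero terms, and by the Cauchy--Schwarz inequality
\[
  \sum_x\bigl(g(x+d)-g(x)\bigr)^2\ge\frac{4d^2}{N+2K}.
\]
Insert this in \eqref{eq.energy} with $d=|X-X'|$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem.gauss}}

For $t,m\ge0$, let $\Gamma(t,m)=\pr(\sqrt t\,|Z|\le m/2)$. For $m>0$ we have
$\Gamma(t,m)=\psi(t/m^2)$, where $\psi(0)=1$ and
$\psi'(s)=-(8\pi s^3)^{-1/2}e^{-1/(8s)}$. Both $\psi'$ and $\psi''$ extend to
bounded continuous functions on $[0,\infty)$. Differentiating, we find that for
$t\ge0$ and $m\ge b$,
\begin{equation}\label{eq.heat}
  \partial_t\Gamma=2\,\partial_m^2\Gamma\le0,\qquad
  \partial_t\Gamma=O(b^{-2}),\qquad \partial_t^2\Gamma=O(b^{-4}).
\end{equation}

For $0\le j\le n$, put $R_j=T+X_1+\dots+X_j$ and
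$t_j=\sum_{i\le j}v(\alpha_i)$. For sequences $g$ with values in $[0,1]$,
define
\[
  F_j(g)=\E g(R_j)-\eta\|g\|_2^2-\Gamma(t_j,\|g\|_1),\qquad D_j=\sup_gF_j(g).
\]
Setting $g$ to zero outside the finite support of $R_j$ does not decrease
$F_j(g)$, so the supremum is attained, by compactness. We prove by induction on
$j$ that
\begin{equation}\label{eq.induction}
  D_j\le b\,\conc(T)+C_1t_j\eta/b .
\end{equation}
The lemma follows on taking $j=n$ and $g=\one_A$ with $|A|=k$.

Since $\Gamma(0,\cdot)=1$, we have $D_0\le0$. Let $j\ge1$, let $g$ maximize
$F_j$, and put $m=\|g\|_1$. If $m\le b$, then
$D_j\le\E g(R_j)\le m\conc(R_j)\le b\,\conc(T)$, and \eqref{eq.induction}
holds. So assume that $m>b$, and write
\[
  v=v(\alpha_j),\qquad \kappa=-\partial_t\Gamma(t_j,m)\ge0 .
\]

Let $\mu$ be the mass function of $-X_j$, which is extremal for $\alpha_j$. The
sequence $g*\mu$ has values in $[0,1]$ and sum $m$, and
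$\E(g*\mu)(R_{j-1})=\E g(R_j)$. Therefore
\begin{align}
  D_j-D_{j-1}&\le F_j(g)-F_{j-1}(g*\mu)\notag\\
  &=\Gamma(t_j-v,m)-\Gamma(t_j,m)-\eta\,\mathcal E_\mu(g)\notag\\
  &\le v\kappa-\eta\,\mathcal E_\mu(g)+O(v\eta/b).\label{eq.step}
\end{align}
The last line uses Taylor's formula, \eqref{eq.heat}, and
$v/b^4\le K^2/b^4\le\eta/b$.

Now let $I=\{x:0<g(x)<1\}$ and $N=|I|$. The function
$s\mapsto F_j(g+s\one_I)$ has a local maximum at $0$. By the heat equation in
\eqref{eq.heat}, its second derivative there is $-2\eta N+\kappa N^2/2$. Hence
\begin{equation}\label{eq.second}
  \kappa N\le4\eta ,
\end{equation}
which of course also holds if $N=0$.

If $g$ equals $1$ at fewer than $K$ points, then $N\ge m-K\ge b/2$, and
\eqref{eq.second} gives
\[
  v\kappa-\eta\,\mathcal E_\mu(g)\le v\kappa\le8v\eta/b .
\]
Otherwise Lemma~\ref{lem.energy} applies. Together with \eqref{eq.second} it
gives
\[
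  v\kappa-\eta\,\mathcal E_\mu(g)
  \le v\kappa-\frac{4\eta v}{N+2K}
  \le v\kappa-\frac{4\eta v\kappa}{4\eta+2K\kappa}
  \le\frac{vK\kappa^2}{2\eta}=O(v\eta/b),
\]
because $\kappa=O(b^{-2})$ and $K=\eta^2b^3$. In both cases \eqref{eq.step}
shows that $D_j\le D_{j-1}+C_1v\eta/b$ for an absolute constant $C_1$. This
proves \eqref{eq.induction}, and with it Lemma~\ref{lem.gauss} and
Theorem~\ref{thm.main}.\qed

\end{document}
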